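\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand\set[1]{\left\{\,#1\,\right\}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\ska[1]{\left\langle#1\right\rangle}
\newcommand\norm[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{A short proof of the superposition principle for the $N$-vortex problem}
\author{Claude}
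\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gebhard's superposition principle produces periodic solutions of the $N$-vortex problem in a planar domain from an equilibrium of fewer vortices. If $l$ of these are replaced by small rotating clusters, then under nondegeneracy assumptions there are $l$ periodic orbits of every sufficiently small period. We give a short proof of the full theorem, including choreographic clusters and domains with continuous symmetries. The original proof passes through a singular limit in which the positions of the clusters are lost and have to be recovered. We magnify each cluster about its own average position and leave that position unscaled. The problem then becomes a regular perturbation, and one application of the implicit function theorem reduces it to a function on a torus.
\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}

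Point vortices $z_1,\ldots,z_N$ of strengths $\Gamma_1,\ldots,\Gamma_N\in\R\setminus\{0\}$ in a domain $\Omega\subset\R^2$ move according to the Hamiltonian system
\begin{equation}\label{eq:system}
\Gamma_i\dot z_i=J\nabla_{z_i}H(z),\quad i=1,\ldots,N,
\end{equation}
where $J$ is the clockwise rotation by a right angle and
\begin{equation}\label{eq:H}
H(z)=-\frac1{2\pi}\sum_{i\neq j}\Gamma_i\Gamma_j\log\abs{z_i-z_j}-\sum_{i,j}\Gamma_i\Gamma_j\,g(z_i,z_j).
\end{equation}
The phase space $\cF_N(\Omega)$ consists of the $N$-tuples of distinct points of $\Omega$. In fluid dynamics $g$ is the regular part of a Green's function, see \cite{MP,Newton}. Here it may be any symmetric function in $\cC^2(\Omega\times\Omega,\R)$.

Periodic solutions in general domains were first obtained by Bartsch and Dai \cite{BD}, in the form of a small rotating polygon near a critical point of the Robin function $p\mapsto g(p,p)$. Bartsch and Gebhard \cite{BG} replaced the polygon by any nondegenerate relative equilibrium, and Gebhard and Ortega \cite{GO} studied the stability of the resulting orbits. Other families follow the boundary \cite{BDG} or a level line of the Robin function \cite{BS}. For two vortices a detailed picture is given in \cite{FW}.

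The superposition principle of Gebhard \cite{G} allows several clusters at once, placed at the points $\alpha^1,\ldots,\alpha^m$ of an equilibrium. Its proof starts from the ansatz $z^k_j(t)=\alpha^k+ru^k_j(t/r^2)$ for the $j$th vortex of the $k$th cluster. In the limit $r\to0$ the domain disappears, and each cluster can be translated freely. The main work in \cite{G} is to remove these $2m$ degenerate directions, by multiplying the corresponding part of the gradient of the action by $r^{-2}$ and analysing the limit of the modified map.

The purpose of this paper is to show that this degeneracy need not arise. We write
\begin{equation}\label{eq:ansatz}
z^k_j(t)=a^k+rv^k_j(t/r^2),
\end{equation}
where the unknown point $a^k\in\Omega$ is the average of the $k$th cluster over its members \emph{and over time}. A constant does not contribute to the symplectic part of the action. Hence, up to normalization, the action in the variables $(a,v)$ is of class $\cC^2$ across $r=0$, where it equals
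\[
(\text{action of the uncoupled clusters at }v)-\text{const}\cdot(\text{$m$-vortex Hamiltonian at }a).
\]
The hypotheses of the theorem say precisely that the two summands are nondegenerate up to their symmetries.

The overall scheme, a reduction in a space of symmetric loops followed by a count of critical points on a torus, is that of \cite{G}. Section~\ref{sec:proof} is a version of the classical perturbation argument for nondegenerate critical manifolds \cite{W,ACE}, and we carry it out in full. Treating a concentration point as an unknown is a familiar device, see \cite{FlW,BD}. The closest construction known to us is due to Fontaine and Garc\'ia-Azpeitia \cite{FG}, for clusters in the $N$-body problem. They keep the moving centers of mass unscaled and use, as we do, slices along the torus of cluster rotations. Their functional blows up as the clusters shrink and is treated by three successive reductions. Our contribution is the choice \eqref{eq:ansatz}, for which there is no singular limit at all.

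After stating the results, we introduce the functional in section~\ref{sec:ansatz} and prove the main theorem in section~\ref{sec:proof}. Section~\ref{sec:l1} deduces the smooth dependence on $r$ when only one vortex is replaced.

\subsection{Equilibria and rotating clusters}

The following three assumptions are (A1$'$), (A2) and (A3$'$) of \cite{G}, where examples can be found. Fix $1\le l\le m$ and $\Gamma^1,\ldots,\Gamma^m\in\R\setminus\{0\}$, and let $\cH:\cF_m(\Omega)\to\R$ be the Hamiltonian \eqref{eq:H} for these $m$ strengths.

\begin{enumerate}[leftmargin=2.5\parindent]
\item[(A1)] $\cH$ has a critical point $\alpha$, and with $d=\dim\ker\nabla^2\cH(\alpha)$ one of the following holds:
\begin{enumerate}[(i)]
\item $d=0$;
\item $d=1$, and $\Omega$, $g$ are invariant under the rotations about $0$;
\item $d=1$, and $\Omega$, $g$ are invariant under the translations along a line;
\item $d=3$, $\Omega=\R^2$, and $g(p,q)$ depends only on $\abs{p-q}$.
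\end{enumerate}
\item[(A2)] For each $k$ we are given nonzero strengths $\Gamma^k_1,\ldots,\Gamma^k_{N_k}$ with sum $\Gamma^k$. Here $N_k\ge2$ for $k\le l$ and $N_k=1$ for $k>l$.
\end{enumerate}

We let $J$ act on tuples of points componentwise, and a permutation $\sigma$ by $(\sigma*z)_j=z_{\sigma^{-1}(j)}$. The $k$th cluster, alone in the plane, obeys
\begin{equation}\label{eq:cluster}
\Gamma^k_j\dot z_j=J\nabla_{z_j}H^k(z),\qquad H^k(z)=-\frac1{2\pi}\sum_{j\ne j'}\Gamma^k_j\Gamma^k_{j'}\log\abs{z_j-z_{j'}}.
\end{equation}

\begin{enumerate}[leftmargin=2.5\parindent]
\item[(A3)] For each $k\le l$ there are a permutation $\sigma_k$ of $\{1,\ldots,N_k\}$ preserving the strengths $\Gamma^k_j$, and a solution
\[
Z^k(t)=e^{\nu_ktJ}Z^k(0),\qquad \nu_k=\pm1/\ord(\sigma_k),
\]
of \eqref{eq:cluster} with $\sigma_k*Z^k(\cdot+2\pi)=Z^k$. The solutions $w$ of the linearization of \eqref{eq:cluster} along $Z^k$ with $\sigma_k*w(\cdot+2\pi)=w$ form a space of dimension three.
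\end{enumerate}
This space is then spanned by $JZ^k=\dot Z^k/\nu_k$ and the constants $(c,\ldots,c)$, $c\in\R^2$. For $k>l$ we put $H^k=0$, $Z^k=0$ and $\sigma_k=\id$.

\subsection{Statement of results}

From now on \eqref{eq:system} is the system of the $N=N_1+\ldots+N_m$ vortices $z^k_j$ with strengths $\Gamma^k_j$. We write it as $M\dot z=J\nabla H(z)$, with $M$ the diagonal matrix of strengths. For $a\in\R^{2m}$ define $\hat a\in\R^{2N}$ by $\hat a^k_j=a^k$. Let $\sigma=(\sigma_1,\ldots,\sigma_m)$ act on $\R^{2N}$ cluster by cluster, and set
\begin{gather*}
\tau=2\pi\ord(\sigma),\qquad H^1_\tau=H^1(\R/\tau\Z,\R^{2N}),\qquad Z=(Z^1,\ldots,Z^m),\\
\cM=\set{\big(Z^1(\cdot+s_1),\ldots,Z^m(\cdot+s_m)\big):s_1,\ldots,s_m\in\R}\subset H^1_\tau.
\end{gather*}

\begin{Thm}[{\cite[Theorem 1.8]{G}}]\label{thm:main}
Assume (A1)--(A3). There is $T_0>0$ such that for every $T\in(0,T_0)$ system \eqref{eq:system} has $l$ solutions of minimal period $T$ with pairwise distinct orbits. Each of them satisfies
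\[
\sigma*z\big(t+T/\ord(\sigma)\big)=z(t).
\]
If they are written as $z(t)=\hat\alpha+ru(t/r^2)$ with $r=\sqrt{T/\tau}$, then $\dist(u,\cM)\to0$ in $H^1_\tau$ as $T\to0$, uniformly over these solutions.
\end{Thm}

In particular $z^k_j\to\alpha^k$ uniformly. Case (i) with $\sigma=\id$ is \cite[Theorem 1.1]{G}. The remaining theorem of \cite{G} comes out of the same proof.

\begin{Thm}[{\cite[Theorem 1.9]{G}}]\label{thm:l1}
Assume (A1)--(A3) with $l=1$, and let $g$ be of class $\cC^n$, $n\ge2$. There is a $\cC^{n-2}$ map $[0,r_0)\ni r\mapsto u^{(r)}\in H^1_\tau$ with $u^{(0)}=Z$ and $\sigma*u^{(r)}(\cdot+2\pi)=u^{(r)}$, such that $\hat\alpha+ru^{(r)}(t/r^2)$ solves \eqref{eq:system} for $0<r<r_0$. If $n\ge3$, then $\partial_ru^{(0)}=\hat b$ for some $b\in\R^{2m}$.
\end{Thm}

We use no result of \cite{G}. Besides the implicit function theorem and the Fredholm alternative, the only tool is the Lusternik--Schnirelmann theorem in the following form, see \cite{CLOT,Sz}:
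\begin{enumerate}[leftmargin=2.5\parindent]
\item[(LS)] A $\cC^1$ function on a torus of dimension $l-1$ has at least $l$ critical points.
\end{enumerate}

\section{Ansatz and preliminaries}\label{sec:ansatz}

Split $H=H_0+F$, where $H_0(z)=\sum_kH^k(z^k)$ and
\[
F(z)=\sum_{k,k'}\sum_{j,j'}\Gamma^k_j\Gamma^{k'}_{j'}\,G_{kk'}(z^k_j,z^{k'}_{j'}).
\]
Here $G_{kk}=-g$, and $G_{kk'}(p,q)=-\frac1{2\pi}\log\abs{p-q}-g(p,q)$ for $k\ne k'$. The function $F$ is $\cC^2$ on the open set $\cO\subset\Omega^N$ where vortices of different clusters do not collide. By (A2) we have $F(\hat a)=\cH(a)$ and
\[
\nabla_{z^k_j}F(\hat a)=2\Gamma^k_j\sum_{k'}\Gamma^{k'}\nabla_1G_{kk'}(a^k,a^{k'})=\frac{\Gamma^k_j}{\Gamma^k}\nabla_{a^k}\cH(a).
\]
In particular $\nabla F(\hat\alpha)=0$.

We work in the spaces
\[
E=\set{x\in L^2(\R/\tau\Z,\R^{2N}):\sigma*x(\cdot+2\pi)=x},\qquad X=E\cap H^1_\tau.
\]
The bracket $\ska{\cdot,\cdot}$, orthogonality and gradients of functionals always refer to $L^2$, while $\norm{\cdot}$ is the norm of $H^1_\tau$. Let $P$ be the orthogonal projection onto the space of constant loops $D=\set{\hat a:a\in\R^{2m}}\subset X$. It averages over time and over each cluster. Since $Z$ has time average zero, $PZ=0$.

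The ansatz \eqref{eq:ansatz} is expressed by the symmetric operator
\[
\Lambda_r=P+r(\id-P),\qquad\text{that is,}\qquad\Lambda_r(\hat a+v)=\hat a+rv\quad\text{for }v\perp D.
\]
For $r\in\R$ and $x\in X$ we define
\[
\Psi_r(x)=\int_0^\tau\Big(\frac12M\dot x\cdot Jx-H_0(x)-F(\Lambda_rx)\Big)\,dt,
\]
provided that, for all $t$, each cluster of $x(t)$ is collision-free and $(\Lambda_rx)(t)\in\cO$. As $X$ embeds into the continuous loops, these pairs $(r,x)$ form an open set, which contains $\{0\}\times(\hat\alpha+\cM)$. On it $\Psi$ is $\cC^2$, with gradient
\begin{equation}\label{eq:grad}
\nabla\Psi_r(x)=-JM\dot x-\nabla H_0(x)-\Lambda_r\nabla F(\Lambda_rx).
\end{equation}
The right-hand side lies in $E$, because $\sigma$ commutes with $J$ and $M$ and preserves $H_0$ and $F$. It is a $\cC^1$ function of $(r,x)$ with values in $E$, also at $r=0$.

\begin{Lem}\label{lem:solution}
If $r>0$ and $\nabla\Psi_r(x)=0$, then $z(t)=(\Lambda_rx)(t/r^2)$ is a $\tau r^2$-periodic solution of \eqref{eq:system} with $\sigma*z(\cdot+2\pi r^2)=z$.
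\end{Lem}

\begin{proof}
Since $H_0$ is invariant under translations by $D$, the loop $e=-JM\dot x-\nabla H_0(x)$ is orthogonal to $D$. Thus $e=\Lambda_r(e/r)$. As $\Lambda_r$ is invertible, \eqref{eq:grad} gives $e/r=\nabla F(\Lambda_rx)$. Now $\dot z(t)=\dot x(t/r^2)/r$ and $\nabla H_0(\Lambda_rx)=\nabla H_0(x)/r$, so this equation reads $-JM\dot z-\nabla H_0(z)=\nabla F(z)$, which is \eqref{eq:system}. Period and symmetry are inherited from $\Lambda_rx\in X$.
\end{proof}

Next we record the symmetries. Every $\Psi_r$ is invariant under time shifts. For $\theta\in\T^l=(\R/2\pi\Z)^l$ let $R_\theta$ rotate the clusters about their averages:
\[
R_\theta(\hat a+v)=\hat a+\big(e^{\theta_1J}v^1,\ldots,e^{\theta_lJ}v^l,v^{l+1},\ldots,v^m\big),\qquad v\perp D.
\]
These operators are isometries of $E$ and of $X$, depend smoothly on $\theta$, and commute with $P$, $J$ and time shifts. They leave $\Psi_0$ invariant, and $\cM=\set{R_\theta Z:\theta\in\T^l}$. We denote their generators by $A_k=\partial_{\theta_k}R_\theta|_{\theta=0}$, $k=1,\ldots,l$. The symmetries in (A1) supply $d$ further generators.

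\begin{Lem}\label{lem:sym}
There are $\lambda_i\in\R$ and $c_i\in\R^2$, $l<i\le l+d$, such that the affine maps $A_ix=\lambda_iJx+(c_i,\ldots,c_i)$ commute with all $R_\theta$ and satisfy
\begin{equation}\label{eq:noether}
\ska{\nabla\Psi_r(x),A_ix}=0\qquad\text{for all }(r,x),
\end{equation}
and such that the vectors $b_i=\lambda_iJ\alpha+(c_i,\ldots,c_i)$ form a basis of $\ker\nabla^2\cH(\alpha)$.
\end{Lem}

\begin{proof}
Condition (A1) provides a $d$-dimensional group of rigid motions preserving $\Omega$ and $g$. Let $p\mapsto\lambda_iJp+c_i$ be a basis of its generating vector fields. Applied to all vortices, these motions commute with $R_\theta$ and $\Lambda_r$ and preserve each of the three terms of $\Psi_r$, which gives \eqref{eq:noether}. They also move $\alpha$ through critical points of $\cH$, so $b_i\in\ker\nabla^2\cH(\alpha)$.

It remains to see that the $b_i$ are linearly independent. A nonzero field $\lambda Jp+c$ has at most one zero, and none if $\lambda=0$. So dependence would force $m=1$ and case (ii) or (iv). But (iv) requires $2m\ge3$. In case (ii) we would have $\alpha=0$, so the $2\times2$ matrix $\nabla^2\cH(0)$ would be a multiple of the identity by rotational invariance, contradicting $d=1$.
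\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $x_0=\hat\alpha+Z$. By \eqref{eq:grad} and $\nabla F(\hat\alpha)=0$ we have $\nabla\Psi_0(x_0)=0$. Let $L:X\to E$ be the derivative of $\nabla\Psi_0$ at $x_0$, and set
\[
K=\ker L,\qquad Y=K^\perp\cap X.
\]
For $k\le l$ let $f_k=(0,\ldots,0,Z^k,0,\ldots,0)$, so that $A_kx_0=Jf_k$.

\begin{Lem}\label{lem:kernel}
The vectors $A_1x_0,\ldots,A_{l+d}x_0$ form a basis of $K$, and $L:Y\to K^\perp$ is an isomorphism.
\end{Lem}

\begin{proof}
We have
\[
Lx=\big(-JM\dot x-\nabla^2H_0(Z)x\big)-P\nabla^2F(\hat\alpha)Px.
\]
The first term lies in $D^\perp$ and the second in $D$, so $Lx=0$ if and only if both vanish. By (A3) the first vanishes exactly for $x=\hat b+\sum_k\mu_kJf_k$ with $b\in\R^{2m}$, $\mu_k\in\R$. Since $F(\hat a)=\cH(a)$, the second then vanishes exactly when $\nabla^2\cH(\alpha)b=0$. The first claim now follows from Lemma~\ref{lem:sym}, because $A_ix_0=\hat b_i+\lambda_i\sum_kJf_k$ for $i>l$.

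The map $x\mapsto-JM(\dot x+x)$ is an isomorphism $X\to E$, as Fourier series show. It differs from $L$ by an operator that is bounded on $E$, hence compact from $X$ to $E$. So $L$ is Fredholm of index zero. Being symmetric, it has its range in $K^\perp$, and the codimensions agree.
\end{proof}

For $\theta\in\T^l$ consider the slice
\[
\Sigma_\theta=\set{R_\theta(x_0+y):y\in Y,\ \norm{y}<\rho}.
\]
If $\rho>0$ is small, the following holds.
\begin{enumerate}[(S1)]
\item For $\norm y<\rho$, no nonzero element of $K$ is orthogonal to all the vectors $A_i(x_0+y)$, $1\le i\le l+d$. Indeed, their projections to $K$ form a basis when $y=0$, and this is an open condition.
\item The slices are pairwise disjoint. Indeed, since $x_0+y\perp Jf_k$, the point $x=R_\theta(x_0+y)$ satisfies
\[
\big(\ska{x,f_k},\ska{x,Jf_k}\big)=\ska{f_k+y,f_k}(\cos\theta_k,\sin\theta_k).
\]
The scalar factor is positive, so $x$ determines $\theta$.
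\item The time shift by $s$ maps $\Sigma_\theta$ onto $\Sigma_{\theta+s\nu}$, where $\nu=(\nu_1,\ldots,\nu_l)$. Indeed, it is an isometry of $E$ and $X$ that commutes with $R_\theta$ and agrees with $R_{s\nu}$ at $x_0$ and on $K$.
\end{enumerate}

\begin{Lem}\label{lem:ift}
For $\rho>0$ small there is $r_0\in(0,1)$ such that, for $\abs r<r_0$ and $\theta\in\T^l$, the restriction of $\Psi_r$ to $\Sigma_\theta$ has exactly one critical point
\[
x_r(\theta)=R_\theta\big(x_0+y(r,\theta)\big).
\]
The map $(r,\theta)\mapsto y(r,\theta)\in Y$ is $\cC^1$, and $y(0,\theta)=\partial_ry(0,\theta)=0$.
\end{Lem}

\begin{proof}
Let $Q:E\to K^\perp$ be the orthogonal projection. The critical points in question are the solutions $y\in Y$, $\norm y<\rho$, of
\begin{equation}\label{eq:ift}
QR_{-\theta}\nabla\Psi_r\big(R_\theta(x_0+y)\big)=0.
\end{equation}
The left-hand side is $\cC^1$ in $(r,\theta,y)$. For $r=0$ it equals $Q\nabla\Psi_0(x_0+y)$, whatever $\theta$ is. So it vanishes at $y=0$, where its $y$-derivative is the isomorphism $L:Y\to K^\perp$. As $\T^l$ is compact, the implicit function theorem gives the unique solution $y(r,\theta)$, of class $\cC^1$, with $y(0,\theta)=0$. Finally, by \eqref{eq:grad},
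\[
\partial_r\big|_{r=0}\nabla\Psi_r(R_\theta x_0)=-(\id-P)\nabla F(\hat\alpha)-P\nabla^2F(\hat\alpha)R_\theta Z=0,
\]
because $\nabla F(\hat\alpha)=0$ and $R_\theta Z$ has time average zero. Differentiating \eqref{eq:ift} therefore gives $L\,\partial_ry(0,\theta)=0$, hence $\partial_ry(0,\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_0=\tau r_0^2$ and $T=\tau r^2$ with $0<r<r_0$. Consider the $\cC^1$ function
\[
\varphi_r:\T^l\to\R,\qquad\varphi_r(\theta)=\Psi_r(x_r(\theta)).
\]

\emph{Critical points of $\varphi_r$ give solutions.} Let $\theta$ be a critical point, and write $y=y(r,\theta)$ and $w=R_{-\theta}\nabla\Psi_r(x_r(\theta))$. By \eqref{eq:ift} we have $w\in K$. Since $\partial_{\theta_k}y\in Y$ is orthogonal to $w$,
\[
0=\partial_{\theta_k}\varphi_r(\theta)=\ska{w,A_k(x_0+y)+\partial_{\theta_k}y}=\ska{w,A_k(x_0+y)},\qquad k\le l.
\]
By Lemma~\ref{lem:sym} also $\ska{w,A_i(x_0+y)}=0$ for $i>l$. Thus $w=0$ by (S1). By Lemma~\ref{lem:solution}, $z(t)=(\Lambda_rx_r(\theta))(t/r^2)$ is a $T$-periodic solution with the stated symmetry.

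\emph{Counting orbits.} By (S3) and the uniqueness in Lemma~\ref{lem:ift},
\begin{equation}\label{eq:shift}
x_r(\theta)(\cdot+s)=x_r(\theta+s\nu)\qquad\text{for all }s\in\R.
\end{equation}
Hence $\varphi_r$ is invariant under the subgroup $C=\set{s\nu:s\in\R}$ of $\T^l$. Since $\ord(\sigma)$ is the least common multiple of the $\ord(\sigma_k)$, we have $s\nu=0$ in $\T^l$ if and only if $s\in\tau\Z$. So $C$ is a circle, and $\varphi_r$ descends to $\T^l/C$, a torus of dimension $l-1$. By (LS), $\varphi_r$ has $l$ critical points that are distinct modulo $C$.

By (S2) and \eqref{eq:shift}, the loop $x_r(\theta')$ is the shift of $x_r(\theta)$ by $s$ only if $\theta'=\theta+s\nu$. As $\Lambda_r$ is invertible and commutes with time shifts, none of the $l$ solutions is a time shift of another, so their orbits are distinct. Taking $\theta'=\theta$ shows that each has minimal period $T$.

\emph{The limit $T\to0$.} We have $z(t)=\hat\alpha+ru(t/r^2)$ with
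\begin{equation}\label{eq:u}
u=R_\theta Z+\frac1r\Lambda_rR_\theta\,y(r,\theta)=R_\theta Z+\Lambda_rR_\theta\int_0^1(\partial_ry)(sr,\theta)\,ds.
\end{equation}
Here $R_\theta Z\in\cM$. The last term tends to $0$ in $H^1_\tau$ as $r\to0$, uniformly in $\theta$, because $\partial_ry$ is continuous and vanishes on the compact set $\{0\}\times\T^l$.
\end{proof}

\section{\texorpdfstring{The case $l=1$}{The case l=1}}\label{sec:l1}

\begin{proof}[Proof of Theorem \ref{thm:l1}]
For $l=1$ we have $C=\T^1$, so $\varphi_r$ is constant and $\theta=0$ is a critical point for every $r$. Define $u^{(r)}\in X$ by the last expression in \eqref{eq:u} with $\theta=0$. If $g$ is $\cC^n$, then \eqref{eq:ift} and its solution $y$ are $\cC^{n-1}$, so $r\mapsto u^{(r)}$ is $\cC^{n-2}$. From $\partial_ry(0,0)=0$ we get $u^{(0)}=Z$ and, for $n\ge3$, $\partial_ru^{(0)}=\frac12P\,\partial_r^2y(0,0)\in D$.
\end{proof}

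\begin{Rem}
The change of variables accounts for most of the difference from \cite{G}. Since $\cH$ is present in $\Psi_0$, the reweighted gradient and its limit (Lemma~3.1 there) are not needed, nor is the computation of the second derivatives of $F$ (in Lemma~2.2). Since $\Psi$ is regular at $r=0$, the Taylor expansions of Lemma~4.1 are not needed either. The fixed space $Y$ replaces the moving projections and the derivative estimate of Lemmas~3.3 and~3.4, and (S1) handles the cluster phases and all four cases of (A1) in one step.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{ACE} A.~Ambrosetti, V.~Coti Zelati and I.~Ekeland, \textit{Symmetry breaking in Hamiltonian systems}, J. Differential Equations \textbf{67} (1987), 165--184.

\bibitem{BD} T.~Bartsch and Q.~Dai, \textit{Periodic solutions of the $N$-vortex Hamiltonian system in planar domains}, J. Differential Equations \textbf{260} (2016), 2275--2295.

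\bibitem{BDG} T.~Bartsch, Q.~Dai and B.~Gebhard, \textit{Periodic solutions of $N$-vortex type Hamiltonian systems near the domain boundary}, arXiv:1610.04182.

\bibitem{BG} T.~Bartsch and B.~Gebhard, \textit{Global continua of periodic solutions of singular first-order Hamiltonian systems of $N$-vortex type}, Math. Ann. \textbf{369} (2017), 627--651.

\bibitem{BS} T.~Bartsch and M.~Sacchet, \textit{Periodic solutions with prescribed minimal period of vortex type problems in domains}, Nonlinearity \textbf{31} (2018), 2156--2172.

\bibitem{CLOT} O.~Cornea, G.~Lupton, J.~Oprea and D.~Tanr\'e, \textit{Lusternik--Schnirelmann Category}, Math. Surveys Monogr. \textbf{103}, Amer. Math. Soc., 2003.

\bibitem{FW} J.~F\'ejoz and Q.~Wang, \textit{On the dynamics of two vortices in a domain}, arXiv:2611.37638.

\bibitem{FlW} A.~Floer and A.~Weinstein, \textit{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. \textbf{69} (1986), 397--408.

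\bibitem{FG} M.~Fontaine and C.~Garc\'ia-Azpeitia, \textit{Braids of the $N$-body problem II: carousel solutions by cabling central configurations}, arXiv:2106.02071.

\bibitem{G} B.~Gebhard, \textit{Periodic solutions for the $N$-vortex problem via a superposition principle}, arXiv:1708.08888. Statement numbers refer to the arXiv text.

\bibitem{GO} B.~Gebhard and R.~Ortega, \textit{Stability of periodic solutions of the $N$-vortex problem in general domains}, Regul. Chaotic Dyn. \textbf{24} (2019), 649--670.

\bibitem{MP} C.~Marchioro and M.~Pulvirenti, \textit{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.

\bibitem{Newton} P.~K.~Newton, \textit{The $N$-Vortex Problem}, Springer, 2001.

\bibitem{Sz} A.~Szulkin, \textit{Ljusternik--Schnirelmann theory on $C^1$-manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 119--139.

\bibitem{W} A.~Weinstein, \textit{Bifurcations and Hamilton's principle}, Math. Z. \textbf{159} (1978), 235--248.

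\end{thebibliography}

\end{document}
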